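\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\kk{{\Bbbk}}
\def\Tot{{\rm Tot}}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\pr{{\rm pr}}
\begin{document}
\title[Descending chains of derived categories]{On descending chains of derived categories of smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Following Bondal--Orlov, one may regard the minimal model program as a minimization of the derived category. Because of phantom categories, Hochschild homology and the Grothendieck group do not show that such a minimization stops. We prove that every descending chain of derived categories of smooth complex projective varieties of dimension at most four stabilizes. In dimension $n$, we prove the same when the Kodaira or anti-Kodaira dimension is at least $n-2$. We reduce the general case to the finiteness of Fourier--Mukai partners of varieties with numerically trivial canonical class.
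\end{abstract}
\maketitle

\section{Introduction}
A smooth blow-down or a standard flip replaces the bounded derived category of a variety by a smaller one. Bondal--Orlov \cite{BO} therefore proposed to view the minimal model program as a minimization of the derived category, and Kawamata \cite{Kaw} developed the comparison between derived categories and canonical divisors. The question corresponding to termination is whether there is an infinite strictly descending chain
\[
\D^b(X_0)\supsetneq\D^b(X_1)\supsetneq\D^b(X_2)\supsetneq\cdots
\]
with all $X_i$ smooth and projective. The embeddings here are arbitrary, and the varieties need not be birational.

This is the geometric case of Kuznetsov's Noetherian problem for admissible subcategories. He observed that chains would stabilize if every nonzero admissible subcategory had nonzero Hochschild homology (Section~9 in \cite{Kuz}). That hypothesis fails \cite{GO}, even on a rational surface \cite{Kra}. Stabilization is known where the admissible subcategories can be described, for example on curves \cite{Oka}, on the projective plane \cite{Pir}, and on varieties whose canonical system has a small base locus \cite{KO}.

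We prove the following two theorems.
\begin{thm*}[Theorem~\ref{main1}]
Let $X_0,X_1,\dots$ be smooth projective varieties over $\CC$ with $\dim X_0\le4$, and let $\Phi_i:\D^b(X_{i+1})\to\D^b(X_i)$ be fully faithful exact functors. Then $\Phi_i$ is an equivalence for all large $i$.
\end{thm*}
\begin{thm*}[Theorem~\ref{main2}]
The same holds in every dimension if, for infinitely many $i$, one of $K_{X_i}$ and $-K_{X_i}$ has Iitaka dimension at least $\dim X_i-2$.
\end{thm*}
We do not settle the general case in dimension five or more. We show that it follows from a birational form of Kawamata's finiteness conjecture for varieties with numerically trivial canonical class over function fields.

Kawamata \cite{Kaw} compares the canonical classes of derived equivalent varieties on the support of the kernel. For an embedding, the support has to be replaced by the set of eigenvalues of the canonical morphism from the right adjoint to the left adjoint. We show that these eigenvalues give inequalities of canonical classes, and that equality forces an equivalence. We then show that the inequalities along a chain cannot all be strict.

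In Section~2 we fix notations, and in Section~3 we study the eigenvalues. Section~4 contains the facts on canonical classes and Fourier--Mukai partners that we need. The results are stated in Section~5 and proved in Section~6.

\section{Notations}
Varieties are geometrically irreducible, and are defined over $\CC$ unless another field is named. For a smooth projective variety $X$, we write $\D^b(X)$ for the bounded derived category of coherent sheaves, $\omega_X$ for the canonical sheaf and $K_X$ for its class. Numerical equivalence is denoted by $\equiv$. A dominant rational map is {\it almost holomorphic} if it restricts to a proper morphism between dense open subsets. Functors are exact and linear over the base field.

Let $\Phi:\D^b(X)\to\D^b(Y)$ be fully faithful. It has a Fourier--Mukai kernel \cite{Orl}, and $\dim X\le\dim Y$ by a theorem of Olander \cite{Ola}. Its adjoint is a left inverse, so $\Phi$ is injective on cohomology and
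\begin{equation}\label{betti}
\textstyle\sum_k b_k(X)\le\sum_k b_k(Y).
\end{equation}

\section{Spectra of fully faithful functors}
We first recall the spectral construction for Higgs bundles (cf. \cite{BNR}), in the form needed for complexes. Let $M$ be an invertible sheaf on a smooth projective variety $Z$. Let $\pi:\Tot(M)\to Z$ be its total space, and $\lambda$ the tautological section of $\pi^*M$. For $E\in\D^b(Z)$ and $\gamma:E\to E\otimes M$, set
\[
\widetilde E:={\rm Cone}\bigl(\lambda-\gamma:\pi^*(E\otimes M^{-1})\to\pi^*E\bigr).
\]
The support of $\widetilde E$ is the {\it spectrum} of $\gamma$. Its fiber over a point consists of the eigenvalues of $\gamma$ on the cohomology of the derived fiber of $E$.

\begin{lem}\label{spectral}
There is an isomorphism $E\cong\pi_*\widetilde E$ which identifies $\gamma$ with $\lambda$. The spectrum is finite over $Z$, with image ${\rm Supp}\,E$. A partition of the spectrum into closed subsets gives a direct sum decomposition of $(E,\gamma)$.
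\end{lem}
\begin{pf}
We have $\pi_*\pi^*E=\bigoplus_{k\ge0}E\otimes M^{-k}$. On cohomology sheaves, $\lambda-\gamma$ is injective and the summand $k=0$ maps isomorphically to its cokernel. This gives the isomorphism, which is compatible with $\gamma$ and $\lambda$ by the definition of the cone. The remaining assertions follow since $\pi$ is affine and $\pi_*\widetilde E$ has coherent cohomology.
\qed
\end{pf}

In the rest of this section, $X$ and $Y$ are smooth projective varieties of the same dimension $n$, and $\Phi:\D^b(X)\to\D^b(Y)$ is fully faithful with kernel $P$. Set $Q:=P^\vee[n]$. The right and left adjoints $\Phi^R$ and $\Phi^L$ have kernels $Q\otimes\omega_X$ and $Q\otimes\omega_Y$. The units and counits are induced by morphisms of kernels \cite{AL,CW}. Hence the composite $\Phi^R\cong\Phi^L\Phi\Phi^R\to\Phi^L$ is induced by a morphism
\[
\gamma:Q\otimes\omega_X\longrightarrow Q\otimes\omega_Y .
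\]
For $A\in\D^b(Y)$, the morphism $\Phi(\gamma_A)$ is the composite of the counit and the unit,
\begin{equation}\label{factor}
\Phi\Phi^RA\longrightarrow A\longrightarrow\Phi\Phi^LA .
\end{equation}
In particular, $\gamma_A$ is invertible if $A$ lies in the essential image of $\Phi$.

\begin{defn}
The {\it spectrum} of $\Phi$ is the spectrum $\Sigma\subset\Tot(\omega_X^{-1}\boxtimes\omega_Y)$ of $\gamma$. Let $p:\Sigma\to X$ and $q:\Sigma\to Y$ be the projections. A subset of $\Sigma$ is {\it zero-free} if $\lambda$ has no zero on it. A {\it link} is an irreducible closed subset which surjects onto $X$ and $Y$ and on which $\lambda$ is not identically zero.
\end{defn}
The set $\Sigma$ is projective, and $\lambda$ is a section of $q^*\omega_Y\otimes p^*\omega_X^{-1}$. For the pull-back by a birational morphism $Y\to X$, the spectrum is a copy of $Y$ and $\lambda$ is the Jacobian, up to a constant.

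\begin{lem}\label{connected}
\begin{enumerate}
\item The fibers of $p$ are non-empty and connected.
\item If $q^{-1}(y)$ has a non-empty, zero-free, open and closed subset, then $\OO_y$ lies in the essential image of $\Phi$, and $q^{-1}(y)$ is connected.
\end{enumerate}
\end{lem}
\begin{pf}
The object $\Phi(\OO_x)$ is nonzero and indecomposable, and so is its dual. Lemma~\ref{spectral} gives (1).

In (2), Lemma~\ref{spectral} shows that $\gamma_{\OO_y}$ has a direct summand which is an isomorphism $E'\to E$ of nonzero objects. By \eqref{factor}, the isomorphism $\Phi E'\to\Phi E$ factors through $\OO_y$. Thus $\Phi E$ is a direct summand of $\OO_y$, so $\Phi E\cong\OO_y$. Then $\Phi^L\OO_y\cong E$ is indecomposable, and $q^{-1}(y)$ is connected.
\qed
\end{pf}

The next proof uses products of Kodaira--Spencer classes. Their traces appear in the construction of forms on moduli spaces \cite{KM}. Bounding the length of a nonzero product of extensions by the dimension is the idea behind \cite{Ola}.

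\begin{prop}\label{link}
The spectrum of $\Phi$ contains a link.
\end{prop}
\begin{pf}
Let $\kk:=\CC(X)$, and let $\partial_1,\dots,\partial_n$ be a basis of its $\CC$-derivations. Let $Z$ be a smooth projective variety over $\CC$ and $E$ a coherent sheaf on $Z_\kk$. The rule $f\cdot(a,b)=(fa+\partial_k(f)b,fb)$ makes $E\oplus E$ an extension of $E$ by itself, functorially in $E$. We obtain morphisms $\xi_k:E\to E[1]$ for all $E\in\D^b(Z_\kk)$. They commute with Fourier--Mukai functors defined over $\CC$. Set $\xi:=\xi_1\cdots\xi_n$.

Let $\eta\in X(\kk)$ be the tautological point. The $\xi_k$ form a basis of $\Ext^1(\OO_\eta,\OO_\eta)$, so $\xi\ne0$ on $\OO_\eta$. The base change $\Phi_\kk$ is fully faithful, and hence $\xi\neq0$ on $P_\eta:=\Phi_\kk(\OO_\eta)$.

Trivialize $\omega_X$ at $\eta$. The transpose of $\gamma$ gives $\varphi:P_\eta\to P_\eta\otimes\omega_Y$, whose spectrum is the generic fiber $\Sigma_\eta$ of $p$. The morphism $\gamma_{P_\eta}$ is invertible. Taking its derived fiber at $\eta$, we see that composition with $\varphi$ is a bijection
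\[
\Ext^n(P_\eta,P_\eta)\longrightarrow\Ext^n(P_\eta,P_\eta\otimes\omega_Y).
\]
The target is Serre dual to $\Hom(P_\eta,P_\eta)=\kk$. Therefore
\begin{equation}\label{trace}
{\rm tr}(\xi\circ\varphi)\ne0\quad\text{in }H^n(Y_\kk,\omega_Y).
\end{equation}

For a bounded complex $E$ of coherent sheaves on $\Tot(\omega_{Y_\kk})$ supported on $\Sigma_\eta$, let $\tau(E)$ be the trace of $\xi\circ\lambda$ on $\pi_*E$. For a finite filtration of $E$ by subcomplexes, $\lambda$ and the $\xi_k$ are morphisms of the filtered derived category. Traces are additive there (V.3.7.7 in \cite{Ill}). Hence $\tau$ is a homomorphism on the Grothendieck group of coherent sheaves on $\Sigma_\eta$. It is nonzero by \eqref{trace} and Lemma~\ref{spectral}.

Suppose that there is no link. We show that $\tau(\OO_V)=0$ for every integral closed subscheme $V\subset\Sigma_\eta$, by induction on $\dim V$. This is clear if $\lambda|_V=0$. Otherwise the closure of the image of $V$ in $Y$ is a proper subvariety. Let $Z$ be a resolution of it, and let $V'\subset V\times_YZ$ be the strict transform. Then $\rho:V'\to V$ is birational, and $V'$ is finite over $Z_\kk$.

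The direct image $E$ of $\OO_{V'}$ on $Z_\kk$ is a coherent sheaf, and $\Ext^n(E,E)=0$ since $\dim Z<n$. So $\xi$ vanishes on $E$, and hence on its derived direct image in $Y_\kk$. Thus $\tau(R\rho_*\OO_{V'})=0$. The class of $R\rho_*\OO_{V'}$ differs from $[\OO_V]$ by sheaves of smaller dimension, which completes the induction. We obtain $\tau=0$, a contradiction.
\qed
\end{pf}

\section{Canonical classes}
\subsection{Inequalities}
\begin{defn}
Let $Z$ be a projective variety. A class $\delta\in N^1(Z)_\QQ$ is {\it weakly effective} if there is a surjection from a projective variety to $Z$ under which $\delta$ pulls back to the class of an effective $\QQ$-Cartier divisor.
\end{defn}
Sums of weakly effective classes are weakly effective. If $\delta$ and $-\delta$ are both weakly effective, then $\delta\equiv0$. If $Z$ is smooth, then a weakly effective class is the class of an effective $\QQ$-divisor: cut the covering variety by general hyperplanes and push forward.

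We shall often use the following consequence of generic flatness. Let $Z_1\to Z$ and $Z_2\to Z$ be surjections of projective varieties. Then every irreducible component of $Z_1\times_ZZ_2$ which dominates $Z$ surjects onto $Z_1$ and $Z_2$, and has dimension $\dim Z_1+\dim Z_2-\dim Z$.

\begin{lem}\label{diagonal}
Let $V$ be a projective variety and $D\in N^1(V)_\QQ$. Let $R\subset V\times V$ be an irreducible closed subset containing the diagonal. If $\delta:=\pr_2^*D-\pr_1^*D$ is weakly effective on $R$, then $\delta|_R\equiv0$.
\end{lem}
\begin{pf}
Let $S\supset R$ be a maximal irreducible closed subset on which $\delta$ is weakly effective. Set $e:=\dim S-\dim V$ and $S_a:=\{b\mid(a,b)\in S\}$. Let $S_2$ be an irreducible component of
\[
\{(a,b,c)\mid (a,b)\in S,\ (b,c)\in S\}
\]
which contains $(a,b,b)$ for all $(a,b)\in S$. It surjects onto both copies of $S$ and has dimension $\dim S+e$. Its image under $(a,b,c)\mapsto(a,c)$ contains $S$, and $\delta$ is weakly effective on this image. So the image is $S$.

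Take a general $a\in V$, a component $C$ of $S_a$ containing $a$, and a general $b\in C$. Such pairs $(a,b)$ are dense in $S$, and $\dim C=e$. The fiber of $S_2$ over $(a,b)$ lies in $S_a\cap S_b$, and has a component of dimension at least $e$ through $b$. This component must be $C$. Hence $a\in S_b$, and $S$ is symmetric. It follows that $-\delta$ is also weakly effective on $S$, so $\delta|_S\equiv0$.
\qed
\end{pf}

The next lemma is a numerical variant of the comparison of Betti numbers due to Batyrev, Kontsevich and Wang \cite{Bat,Wan}.
\begin{lem}\label{crepant}
Let $a:U\to X$ and $b:U\to Y$ be birational morphisms of smooth projective varieties. Suppose that $X$ and $Y$ have the same Betti numbers, and that $b^*K_Y-a^*K_X$ is weakly effective. Then $b^*K_Y\equiv a^*K_X$.
\end{lem}
\begin{pf}
We may assume that the exceptional divisors of $a$ and $b$ lie in a simple normal crossing divisor $\sum E_i$. The divisor $E:=K_{U/X}-K_{U/Y}$ represents $b^*K_Y-a^*K_X$, so $E\equiv E'$ for some $E'\ge0$. Since $a_*E\le0\le a_*E'$, both direct images vanish. Then $E-E'$ is $a$-exceptional and numerically trivial, so $E=E'\ge0$.

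Write $K_{U/X}=\sum(\alpha_i-1)E_i$. The change of variables formula \cite{Bat} gives, for virtual Poincar\'e polynomials,
\[
P_X(t)=\sum_IP_{E_I^\circ}(t)\prod_{i\in I}\frac{t^2-1}{t^{2\alpha_i}-1},
\qquad E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i ,
\]
and similarly for $Y$. For $t\gg0$, the right hand side is strictly decreasing in each $\alpha_i$. Hence $P_X=P_Y$ implies $E=0$.
\qed
\end{pf}

If $K_G\equiv0$, then $\omega_G$ has finite order $m$. A trivialization of $\omega_G^m$ defines a {\it canonical cover} $\widetilde G:={\rm Spec}\bigoplus_{k=0}^{m-1}\omega_G^{-k}$.

\begin{prop}[Fujino--Mori, Sections~2 and~3 in \cite{FM}]\label{fm}
Let $f:X\to B$ be a surjection with connected fibers from a smooth projective variety to a smooth projective curve, whose general fiber $G$ satisfies $K_G\equiv0$. Then
\[
K_X\sim_\QQ f^*D+R,\qquad D=K_B+M+\textstyle\sum_b s_b\,b,
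\]
where $R$ is effective and vertical, and its support contains no whole fiber. There is an integer $N>0$, depending only on the order of $\omega_G$ and the middle Betti number of $\widetilde G$, such that $N\deg M\in\ZZ_{\ge0}$ and
\[
0\le s_b=1-\frac{v_b}{Nu_b},\qquad u_b,v_b\in\ZZ_{>0},\quad v_b\le N .
\]
\end{prop}
In particular, for fixed $B$ and $N$, the possible values of $\deg D$ satisfy the descending chain condition.

\subsection{Fourier--Mukai partners}
Let $\kk$ be a finitely generated extension of $\CC$, and $G$ a smooth projective variety over $\kk$. A {\it partner} of $G$ is a smooth projective variety $G'$ over $\kk$ with a $\kk$-linear equivalence $\D^b(G')\cong\D^b(G)$.

\begin{lem}[cf. \cite{BM2}]\label{cover}
Suppose that $K_G\equiv0$, and fix a canonical cover $\widetilde G$. For every partner $G'$, the sheaves $\omega_G$ and $\omega_{G'}$ have the same order, and some canonical cover of $G'$ is a partner of $\widetilde G$.
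\end{lem}
\begin{pf}
The equivalence commutes with tensoring by the canonical sheaves and identifies the canonical rings. Transport the trivialization of $\omega_G^m$ to $G'$. The equivalence then identifies the monads given by tensoring with $\bigoplus_{k<m}\omega^{-k}$. These algebras are separable, so their modules in $\D^b(G)$ and $\D^b(G')$ form the triangulated categories $\D^b(\widetilde G)$ and $\D^b(\widetilde{G'})$ (cf. \cite{Bal}).
\qed
\end{pf}

Over an algebraically closed field, the following is due to Bridgeland--Maciocia \cite{BM1}. For curves over any field, see \cite{AKW}. The use of the cone theorem to bound twists follows \cite{BLL,Tak}.
\begin{prop}\label{finite}
If $K_G\equiv0$ and $\dim G\le2$, then $G$ has finitely many partners up to isomorphism over $\kk$.
\end{prop}
\begin{pf}
We may assume that $\dim G>0$. Let $G_1,G_2,\dots$ be partners. It suffices to show that two of them are isomorphic. Choose canonical covers $\widetilde G_i$ which are partners of each other. They are all K3 surfaces or all torsors under abelian varieties. Fix an abstract isomorphism $\overline\kk\cong\CC$.

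\smallskip\noindent
{\it Step 1.} We claim that, after passing to a subsequence, all $\widetilde G_i$ become isomorphic over a finite Galois extension $\kk'$ to a single K3 surface or abelian variety $Z$. Moreover, we may assume that the absolute Galois group of $\kk'$ acts trivially on ${\rm NS}(Z_{\overline\kk})$, and that every automorphism of $Z_{\overline\kk}$ is defined over $\kk'$ up to a translation.

In the K3 case, we may assume by \cite{BM1} that all $\widetilde G_i$ are isomorphic over $\overline\kk$. The equivalences give Hodge isometries $t_i:T(\widetilde G_i)\to T(\widetilde G_1)$ of transcendental lattices, which are Galois equivariant after tensoring with $\QQ_\ell$. Consider the maps $t_i\circ g_*$, for all $i$ and all $\overline\kk$-isomorphisms $g:\widetilde G_1\to\widetilde G_i$. They are Hodge isometries of $T(\widetilde G_1)$, so they form a finite set, which is Galois stable. Choose $\kk'$ whose absolute Galois group fixes this set pointwise and acts trivially on the numerical Grothendieck group of $(\widetilde G_1)_{\overline\kk}$. It then acts trivially on the N\'eron--Severi group of each $\widetilde G_i$. Thus $g$ and its conjugates induce the same map on $H^2$, and $g$ is defined over $\kk'$.

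In the other case, let $\widetilde G_i$ be a torsor under $A_i$. Rouquier's isomorphism $A_i\times\widehat A_i\cong A_1\times\widehat A_1$ \cite{Rou} is determined by the equivalence, so it is defined over $\kk$. An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{LOZ}, so we may assume that $A_i\cong A_1$ for all $i$. Choose $\kk'$ over which all endomorphisms of $A_1$ are defined, and such that the numerical Grothendieck group of $(\widetilde G_1)_{\overline\kk}$ is generated by objects defined over $\kk'$. Then $(\widetilde G_i)_{\kk'}$ has a class in $K_0$ which is numerically equal to a geometric point. Its top Chern class is a zero-cycle of degree $\pm1$, so the torsor is trivial over $\kk'$.

\smallskip\noindent
{\it Step 2.} Let $\Gamma$ be the automorphism group of $Z$ as a scheme over $\kk$. Each $G_i$ is the quotient of $Z$ by a subgroup of $\Gamma$ of order $N:=m[\kk':\kk]$. It remains to show that there are finitely many conjugacy classes of subgroups $H\subset\Gamma$ of order $N$.

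By \cite{Ste,Kaw2}, there is a rational polyhedral cone $\Pi$ of nef classes whose $\Gamma$-translates cover the ample cone. The group $H$ fixes an ample class, and after conjugation this class lies in $\Pi$. By the Siegel property (Theorem~3.8 in \cite{Loo}), only finitely many elements $g$ of the image of $\Gamma$ in ${\rm GL}(N^1(Z))$ are such that $g\Pi\cap\Pi$ contains an ample class. So we may fix the image of $H$.

Let $T\subset\Gamma$ be the group of translations, which is trivial in the K3 case. Now $H$ lies in a fixed group containing $T$ with finite index. Multiplication by $N$ on $T$ has finite kernel, and it has finite cokernel by the Lang--N\'eron theorem. There are therefore finitely many possibilities for $H\cap T$ and $HT/T$. Once these are fixed, the $T$-conjugacy classes of $H$ are parametrized by the finite group $H^1(HT/T,\,T/(H\cap T))$.
\qed
\end{pf}

\section{Results}
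\subsection{Descending chains}
\begin{defn}
A {\it descending chain} is a sequence of smooth projective varieties $X_0,X_1,\dots$ with fully faithful functors $\Phi_i:\D^b(X_{i+1})\to\D^b(X_i)$. It {\it stabilizes} if $\Phi_i$ is an equivalence for all large $i$. Its {\it dimension} is the eventual value of the non-increasing sequence $\dim X_i$.
\end{defn}
The problem described in the introduction is the following.
\begin{conj}\label{conj}
Every descending chain stabilizes.
\end{conj}
We relate it to the following statement.
\begin{itemize}
\item[$({\rm F}_d)$] Let $G$ be a smooth projective variety of dimension $d$ with $K_G\equiv0$ over a finitely generated extension $\kk$ of $\CC$. Then the partners of $G$ lie in finitely many birational classes over $\kk$.
\end{itemize}
This is a birational form of Kawamata's finiteness conjecture \cite{Kaw}, restricted to varieties with $K\equiv0$. Lesieutre's counterexample \cite{Les} to the original conjecture consists of rational threefolds and does not affect it. By Proposition~\ref{finite}, $({\rm F}_d)$ holds for $d\le2$.

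\subsection{Results}
\begin{thm}\label{main1}
Every descending chain of dimension at most four stabilizes.
\end{thm}
\begin{thm}\label{main2}
A descending chain of dimension $n$ stabilizes in each of the following cases.
\begin{enumerate}
\item For infinitely many $i$, we have $\kappa(X_i,K_{X_i})\ge n-2$ or $\kappa(X_i,-K_{X_i})\ge n-2$.
\item The statement $({\rm F}_d)$ holds for $3\le d\le n-2$.
\end{enumerate}
\end{thm}

The proofs rest on two propositions, valid in every dimension. The first is the one which excludes phantoms.
\begin{prop}\label{criterion}
Let $\Phi:\D^b(X)\to\D^b(Y)$ be fully faithful, with $\dim X=\dim Y$. If its spectrum contains a zero-free link, then $\Phi$ is an equivalence.
\end{prop}

Consider a descending chain with $\dim X_i=n$ for all $i$, and let $\Sigma_i$ be the spectrum of $\Phi_i$. For $j>i$, let
\[
\Sigma_{j,i}\subset\Tot(\omega_{X_j}^{-1}\boxtimes\omega_{X_i})
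\]
be the image of $\Sigma_{j-1}\times_{X_{j-1}}\cdots\times_{X_{i+1}}\Sigma_i$ under multiplication of eigenvalues. It is projective, and finite over $X_j\times X_i$. By Lemma~\ref{connected}~(1), its fibers over $X_j$ are non-empty and connected. We use the words zero-free and link for its subsets as before.

\begin{prop}\label{fibration}
After discarding finitely many terms, there are a smooth projective variety $B$ and almost holomorphic maps $f_i:X_i\dashrightarrow B$ with irreducible general fibers, with the following properties.
\begin{enumerate}
\item The generic fibers $G_i$ satisfy $K_{G_i}\equiv0$ and are partners of each other over $\CC(B)$.
\item For $j\gg i$ and general $z\in X_j$, the fiber of $\Sigma_{j,i}$ over $z$ is zero-free, and its image in $X_i$ is the fiber of $f_i$ over $f_j(z)$.
\end{enumerate}
\end{prop}

\section{Proofs}
\subsection{Proof of Proposition~\ref{criterion}}
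Let $W\subset\Sigma$ be a zero-free link. Call an irreducible closed subset of $\Sigma$ {\it strict} if $\lambda$ has a zero on it but does not vanish identically on it.

Suppose that $\Phi$ is not an equivalence. Its image is admissible and the sheaves $\OO_y$ form a spanning class, so some $\OO_y$ is not in the image. By Lemma~\ref{connected}~(2), a connected component of $q^{-1}(y)$ which meets $W$ also contains a zero of $\lambda$. Hence strict subsets exist.

Consider pairs $(Z,D)$ of a projective variety and a class in $N^1(Z)_\QQ$. Call two pairs {\it equivalent} if some projective variety surjects onto both, with equal pull-backs of the two classes. This is an equivalence relation. The {\it rank} of a pair is the least dimension of an equivalent pair. We regard a subvariety of $X$ or $Y$ as a pair by restricting $K_X$ or $K_Y$ to it.

Among all subvarieties $p(\Gamma)$ and $q(\Gamma)$ with $\Gamma$ strict, choose $Z$ of maximal rank $r$. We treat the case $Z=p(\Gamma)$. The other case is obtained by exchanging $p$ and $q$ and changing the signs of the canonical classes.

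\smallskip\noindent
{\it Step 1.} We find irreducible closed subsets $\Gamma_0\subset\Gamma_1$ of $\Sigma$, both with image $Z$, such that $\Gamma_0$ is zero-free and $\Gamma_1$ is strict.

Suppose that there are none. Consider the irreducible components of $p^{-1}(Z)$ which dominate $Z$, and let $A$ be the union of the zero-free ones. Some component of $W\cap p^{-1}(Z)$ dominates $Z$, and a component of $p^{-1}(Z)$ containing it must be zero-free. So $A\ne\emptyset$. For the same reason, the intersection of $A$ with any other component does not dominate $Z$. Hence, for general $x\in Z$, the set $A\cap p^{-1}(x)$ is non-empty, zero-free, open and closed in $p^{-1}(x)$. It is the whole fiber by Lemma~\ref{connected}, which applies to $q$ as well as to $p$. Thus $\Gamma\subset A$, which is absurd.

\smallskip\noindent
{\it Step 2.} The subvariety $q(\Gamma_1)$ has rank at most $r$. Let $(V,D)$ be an equivalent pair with $\dim V\le r$. Taking a component of a fiber product, we obtain a projective variety $\Gamma_1'$ with surjections $\Gamma'_1\to\Gamma_1$ and $g:\Gamma_1'\to V$ such that $g^*D\equiv q^*K_Y$. Let $\Gamma_0'\subset\Gamma_1'$ be a subvariety with image $\Gamma_0$. Since $\Gamma_0$ is zero-free,
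\[
g^*D\equiv p^*K_X\quad\text{on }\Gamma_0' .
\]
So $(g(\Gamma_0'),D)$ is equivalent to $Z$. Its dimension is at least $r$, and therefore $g(\Gamma_0')=V$.

Let $\Gamma''$ be a component of $\Gamma_0'\times_Z\Gamma_1'$ containing the diagonal copy of $\Gamma_0'$. Its image $R\subset V\times V$ under $g\times g$ contains the diagonal. The variety $\Gamma''$ surjects onto $\Gamma_1$. On $\Gamma''$, the class $\pr_2^*D-\pr_1^*D$ equals the pull-back of the class $q^*K_Y-p^*K_X$ on $\Gamma_1$. The latter is represented by the nonzero effective Cartier divisor of $\lambda$. Thus $\pr_2^*D-\pr_1^*D$ is weakly effective and not numerically trivial on $R$. This contradicts Lemma~\ref{diagonal}.
\qed

\subsection{Proof of Proposition~\ref{fibration}}
The construction is of the same kind as Campana's quotient by chains of subvarieties \cite{Cam}.

Let $S'\subset\Sigma_{k,j}$ and $S\subset\Sigma_{j,i}$ be links. A component of $S'\times_{X_j}S$ which dominates $X_j$ maps onto a link in $\Sigma_{k,i}$. Its fibers over $X_k$ and over $X_i$ show that this link has dimension at least $\max(\dim S,\dim S')$. In particular, every $\Sigma_{j,i}$ contains a link, by Proposition~\ref{link}.

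Let $n+d_{j,i}$ be the largest dimension of a link in $\Sigma_{j,i}$. Then $0\le d_{j,i}\le n$, and $d_{j,i}$ does not decrease when the interval $[i,j]$ is enlarged. After discarding finitely many terms, there is thus an integer $d$ such that $d_{j,i}\le d$ always, with equality for $j\gg i$.

Fix $i$ with $d_{i,0}=d$, and a link $S\subset\Sigma_{i,0}$ of dimension $n+d$. Let $j$ be any index with $d_{j,i}=d$, and let $S'\subset\Sigma_{j,i}$ be a link of dimension $n+d$.

\smallskip\noindent
{\it Step 1. The map $f_i$.} For general $x\in X_i$, the fiber $S_x$ defines an effective $d$-cycle on $X_0$. This gives a rational map from $X_i$ to a Chow variety. Let $B_i$ be the normalization of the closure of its image in the algebraic closure of its function field in $\CC(X_i)$. We obtain $f_i:X_i\dashrightarrow B_i$ with irreducible general fiber. For $b\in B_i$, let $Z_b$ be the corresponding cycle, and let $F_b\subset X_i$ be the fiber over $b$ of the closure of the graph of $f_i$. The map $b\mapsto Z_b$ has finite fibers.

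Let $z\in X_j$ be general, and let $C\subset X_i$ be the image of a component of the fiber $S'_z$. It has dimension $d$ and contains a general point of $X_i$. Since $d_{j,0}\le d$, the cycles $S_x$ for general $x\in C$ are supported in a fixed set of dimension $d$. They form an irreducible family, so they are all equal. Hence $C$ lies in a general fiber $F_b$.

On the other hand, for general $b$ the product $F_b\times{\rm Supp}\,Z_b$ lies in the image of $S$. The general fibers of $S\to X_0$ have dimension $d$, so $\dim F_b\le d$. Therefore $C=F_b$. Likewise, each component of a general fiber of $S\to X_0$ maps onto a general $F_b$.

On a component of $S'_z$, the eigenvalue $\lambda$ is a nonzero section of the pull-back of $\omega_{X_i}$. On a component of a general fiber of $S\to X_0$, it is a nonzero section of the pull-back of $\omega_{X_i}^{-1}$. It follows that
\begin{equation}\label{trivial}
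K_{X_i}|_{F_b}\equiv0\quad\text{for general }b,
\end{equation}
and that the general fibers of $S\to X_0$ are zero-free.

\smallskip\noindent
{\it Step 2. The fibers of $\Sigma_{j,i}$.} Choose a dense open subset $U\subset X_0$ over which $S$ is zero-free, and which avoids the images of those components of $\Sigma_{j,0}$ that do not dominate $X_0$. Choose a dense open subset $B^\circ\subset B_i$ such that, for $b\in B^\circ$, every component of $Z_b$ meets $U$, and $F_b\times{\rm Supp}\,Z_b$ lies in the image of $S$. For general $z\in X_j$, set
\[
A_z:=\{(x,\lambda,b)\mid(z,x,\lambda)\in\Sigma_{j,i},\ x\in F_b\}.
\]
This set is connected, since the fibers of $\Sigma_{j,i}\to X_j$ and the fibers of the graph of $f_i$ over $X_i$ are connected.

Let $(x,\lambda,b)\in A_z$ with $\lambda\ne0$ and $b\in B^\circ$. For each $w\in U\cap{\rm Supp}\,Z_b$, there is a point $(z,w,\lambda')\in\Sigma_{j,0}$ with $\lambda'\ne0$. By the choice of $U$ and $z$, every component of $\Sigma_{j,0}$ through this point is a link. So $Z_b$ is supported in a set of dimension at most $d$ which depends only on $z$. As these cycles have a fixed degree, only finitely many $b$ occur in this way.

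Choose $b$ such that $F_b$ is the image of a component of $S'_z$. Let $A'\subset A_z$ be the set of points with last coordinate $b$ and with $\lambda\ne0$. It is non-empty, and it is open by the finiteness just proved. It is also closed. Indeed, by \eqref{trivial}, on each irreducible component of the fiber of $A_z$ over $b$ the section $\lambda$ is either zero or nowhere zero. Hence $A'=A_z$.

Thus the fiber of $\Sigma_{j,i}$ over $z$ is zero-free with image $F_b$, and no point of $F_b$ lies on any other $F_{b'}$. By Zariski's main theorem, $f_i$ is almost holomorphic. Its general fiber is smooth, and has numerically trivial canonical class by \eqref{trivial}.

\smallskip\noindent
{\it Step 3. Comparison of the bases.} Apply Step~2 to $i$ and to $i+1$, with the same large $j$. The set $\Sigma_{j,i}$ is the composite of $\Sigma_{j,i+1}$ and $\Sigma_i$. So for a general fiber $F'$ of $f_{i+1}$, the set $p^{-1}(F')\subset\Sigma_i$ is zero-free, and its image in $X_i$ is a general fiber $F$ of $f_i$. This defines a dominant rational map $\beta:B_{i+1}\dashrightarrow B_i$. It is generically finite, since both varieties have dimension $n-d$.

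Let $y\in F$. The set $q^{-1}(y)\cap p^{-1}(F')$ is non-empty, zero-free and closed. It is open in $q^{-1}(y)$, since $\beta$ is generically finite. By Lemma~\ref{connected}~(2), it is all of $q^{-1}(y)$, and $\OO_y$ lies in the image of $\Phi_i$. In particular, $\beta$ is birational. We identify the function fields of the $B_i$ by these maps, and take a smooth projective model $B$. Now (2) follows from Step~2.

\smallskip\noindent
{\it Step 4. The generic fibers.} Let $X_{i+1}^\circ$ and $X_i^\circ$ be the preimages of a small affine open subset of $B$, and let $P$ be the kernel of $\Phi_i$. By Step~3,
\[
{\rm Supp}\,P\cap(X_{i+1}^\circ\times X_i)={\rm Supp}\,P\cap(X_{i+1}\times X_i^\circ)\subset X_{i+1}^\circ\times_BX_i^\circ .
\]
The category $\D^b(G_i)$ is the quotient of $\D^b(X_i)$ by the objects whose support misses $G_i$. So $\Phi_i^L$ and $\Phi_i$ induce an adjoint pair between $\D^b(G_i)$ and $\D^b(G_{i+1})$, with invertible counit. The cone of the unit is left orthogonal to $\OO_y$ for all $y\in X_i^\circ$, and so it vanishes on $X_i^\circ$. Hence the induced functors are equivalences.

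It remains to check that they are linear over $\CC(B)$. Let $P^\circ$ be the restriction of $P$ to $X^\circ_{i+1}\times X_i$. The fully faithful functor ${\rm id}\times\Phi_i$ sends the structure sheaf of the diagonal to $P^\circ$. Thus ${\rm End}(P^\circ)\cong H^0(X_{i+1}^\circ,\OO)$ is reduced. If $h$ is a regular function on the chosen open subset of $B$, then $f_{i+1}^*h-f_i^*h$ vanishes on the support of $P^\circ$. It acts nilpotently on $P^\circ$, hence by zero. This proves (1).
\qed

\subsection{Proofs of Theorems~\ref{main1} and~\ref{main2}}
Suppose that a descending chain of dimension $n$ does not stabilize. Passing to a subsequence and composing the functors, we may assume that $\dim X_i=n$ for all $i$ and that no $\Phi_i$ is an equivalence. In case (1) of Theorem~\ref{main2}, we may also assume that its condition holds for all $i$. Apply Proposition~\ref{fibration}, and set $d:=n-\dim B$.

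For $j\gg i$, let $Y_{j,i}\subset X_j\times X_i$ be the closure of $G_j\times_{\CC(B)}G_i$, and set
\[
\delta_{j,i}:=\pr_2^*K_{X_i}-\pr_1^*K_{X_j}.
\]
By Proposition~\ref{fibration}~(2), $\delta_{j,i}$ is weakly effective on every subvariety of $Y_{j,i}$ whose image contains a general point of $X_j$.

\begin{lem}\label{strict}
For $j\gg i$, the class $\delta_{j,i}$ is not numerically trivial on $Y_{j,i}$.
\end{lem}
\begin{pf}
Choose links $S_k\subset\Sigma_k$ for $i\le k<j$, and an irreducible component of their fiber product which surjects onto each of them. It maps into $Y_{j,i}$. On it, $\delta_{j,i}$ is represented by the sum of the zero divisors of the eigenvalues of the $S_k$. If this class is trivial, then $S_i$ is zero-free, and $\Phi_i$ is an equivalence by Proposition~\ref{criterion}.
\qed
\end{pf}

\begin{lem}\label{birational}
The $G_i$ do not lie in finitely many birational classes over $\CC(B)$.
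\end{lem}
\begin{pf}
Suppose that they do. By \eqref{betti}, there is an infinite set of indices for which the $G_i$ are birational and the $X_i$ have the same Betti numbers. Take $j\gg i$ in this set. Let $a:U\to X_j$ and $b:U\to X_i$ resolve a birational map over $B$, with $U$ smooth and $U\to B$ a morphism. The graph of this map lies in $Y_{j,i}$, so $b^*K_{X_i}-a^*K_{X_j}$ is weakly effective. It is numerically trivial by Lemma~\ref{crepant}.

The main component of $U\times_BU$ surjects onto $Y_{j,i}$. On it, the weakly effective class $\delta_{j,i}$ changes sign when the two factors are exchanged. Hence it is numerically trivial, contrary to Lemma~\ref{strict}.
\qed
\end{pf}

\begin{lem}\label{base}
We have $3\le d\le n-2$.
\end{lem}
\begin{pf}
The first inequality follows from Lemma~\ref{birational} and Proposition~\ref{finite}. If $d=n$, then $K_{X_i}\equiv0$ for all $i$, contrary to Lemma~\ref{strict}.

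Suppose that $B$ is a curve. Then the $f_i$ are morphisms. Write $K_{X_i}\sim_\QQ f_i^*D_i+R_i$ as in Proposition~\ref{fm}. By Lemma~\ref{cover} and \eqref{betti}, the order of $\omega_{G_i}$ and the total Betti number of the canonical cover do not depend on $i$. So the numbers $\deg D_i$ lie in a set satisfying the descending chain condition.

Let $j\gg i$, and let $C\subset X_j$ be a general complete intersection curve, of degree $e$ over $B$. The class $\delta_{j,i}$ is weakly effective on $C\times_BX_i$. Pushing it forward to $X_i$, we find that $cF+R_i$ is numerically equivalent to an effective $\QQ$-divisor $E$. Here $F$ is a fiber of $f_i$ and
\[
c:=\deg D_i-\deg D_j-\frac{R_j\cdot C}{e}.
\]
The divisor $E$ is vertical. By Zariski's lemma, $R_i-E$ is a rational combination of fibers, whose coefficients have sum $-c$. Since the support of $R_i$ contains no fiber, none of these coefficients is positive. Hence $c\ge0$. Thus $\deg D_j\le\deg D_i$, and equality implies $R_j=0$.

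Along a sufficiently sparse sequence of indices, $\deg D_i$ is therefore eventually constant and $R_i$ is eventually zero. For two such indices, $\delta_{j,i}\equiv0$ on $Y_{j,i}$, contrary to Lemma~\ref{strict}.
\qed
\end{pf}

Lemma~\ref{base} gives $n\ge5$, which proves Theorem~\ref{main1}. Together with Lemma~\ref{birational}, it shows that $({\rm F}_d)$ fails for some $d$ with $3\le d\le n-2$. This proves case (2) of Theorem~\ref{main2}.

Finally, $K_{X_i}$ is numerically trivial on the general fiber of $f_i$. Every pluricanonical or plurianticanonical map therefore contracts this fiber to a point, so
\[
\kappa(X_i,\pm K_{X_i})\le n-d\le n-3 .
\]
This proves case (1).
\qed

\end{document}
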